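# Traversable wormholes obeying the averaged energy conditions in ghost-free f(R) gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

In viable $f(R)$ models a redshift function can be chosen so that the weak energy condition holds near a wormhole throat. When $f_R>0$, no choice makes it hold everywhere. We prove that the averaged energy conditions can hold everywhere. Near any vacuum with $f_R>0$ and $f_{RR}\neq0$ we construct smooth static wormholes whose matter obeys the averaged null energy condition on every null geodesic, and the averaged weak and strong conditions on every timelike geodesic. The matter also obeys all four pointwise conditions around the throat. The result covers the exponential, Tsujikawa, Starobinsky and Hu–Sawicki models, with $f_R>0$ and $f_{RR}>0$ throughout the spacetime. We also prove that the positive null energy along a complete light ray without conjugate points is at most $(\sup f_R/\inf f_R)^{2-\sqrt3}$ times the negative null energy, and that this exponent is optimal.

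## 1 Introduction

The throat of a traversable wormhole defocuses light, so in general relativity it needs matter that violates the null energy condition (NEC) [1]. The violation can be made arbitrarily small [2], and pointwise violations are common in quantum field theory. The more serious obstruction is the averaged null energy condition (ANEC), which implies topological censorship [3, 4]. Even the near-extremal magnetic wormhole of Maldacena, Milekhin and Popov [5] violates the ANEC on the rays that thread it.

In $f(R)$ gravity the curvature terms can do the defocusing, and throats supported by ordinary matter have been found by many authors [6–9]. Sadeghi Nezhad, Mehdizadeh and Golchin [10] considered four viable models with an exponential shape function and a power-law redshift function. For selected parameters they found that the NEC and the weak energy condition (WEC) hold near the throat, together with $f_R>0$ and $f_{RR}>0$.

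Such results cannot be made global in pointwise form. Bronnikov and Starobinsky showed that no static asymptotically flat wormhole obeys the NEC if $f_R$ is positive everywhere, including at infinity [11, 12]. A related pointwise monotonicity law was derived in 2026 [13]. Also in 2026, a numerical reconstruction on a finite radial domain reported positive energy conditions, but left global existence and the ANEC on complete geodesics open [14]. For non-minimally coupled scalar fields, the known wormholes require very large field values [15, 16].

Here we ask whether a ghost-free $f(R)$ wormhole needs matter that is exotic *on average*, and we show that it does not. We know of no earlier $f(R)$ wormhole with $f_R>0$ whose matter obeys the ANEC on all complete null geodesics. We borrow the use of a deep near-extremal charged throat from [5]. The new ingredient is a small variation of $f_R$, correlated with the flaring of the throat. It makes a positive second-order contribution to the ANEC integral, and the redshift amplifies this contribution without limit. Curvature contributions to the ANEC integral were studied perturbatively, in semiclassical gravity, in [17].

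Section 2 gives the field equations. Section 3 constructs the wormholes and applies the construction to the four models. Section 4 proves the averaged conditions along particle trajectories and derives the sharp bound.

## 2 Field equations and geometry of the wormhole

We set $8\pi G=1$ and write $F=f_R$. The field equations are

$$FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}. \tag{2.1}$$

All energy conditions refer to the matter tensor $T_{\mu\nu}$ and the metric $g_{\mu\nu}$, as in [10]. A *ghost-free vacuum* is a constant $R_0$ such that

$$F_0\equiv f_R(R_0)>0,\qquad R_0F_0=2f(R_0). \tag{2.2}$$

We use the metric

$$ds^2=-A(u)\,dt^2+\frac{du^2}{A(u)}+r(u)^2d\Omega^2 , \tag{2.3}$$

in which $u$ is an affine parameter on radial light rays. Primes denote $d/du$. The Morris–Thorne redshift and shape functions are given by $e^{2\varphi}=A$ and $1-b/r=Ar'^2$. At a throat of radius $r_0$ we have $db/dr=1-2r_0Ar''$, so the flare-out condition is $r''>0$.

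The Ricci tensor is

$$R^t{}_t=-\frac{A''}{2}-\frac{A'r'}{r},\qquad R^u{}_u=R^t{}_t-\frac{2Ar''}{r},\qquad R^\theta{}_\theta=\frac{1-(Arr')'}{r^2}. \tag{2.4}$$

With $\Box F=AF''+A'F'+2AF'r'/r$, the energy density and pressures are

$$\begin{aligned}
\rho&=-FR^t{}_t+\tfrac12f+\tfrac12A'F'-\Box F,\\
p_r&=FR^u{}_u-\tfrac12f-AF''-\tfrac12A'F'+\Box F,\\
p_t&=FR^\theta{}_\theta-\tfrac12f-AF'r'/r+\Box F .
\end{aligned}\tag{2.5}$$

The radial null energy $N$ and the trace $T$ are therefore

$$N\equiv\frac{\rho+p_r}{A}=-F''-\frac{2Fr''}{r},\qquad T=-\rho+p_r+2p_t=FR-2f+3\Box F. \tag{2.6}$$

For $y=Ar^2$, the trace of (2.4) becomes a linear equation,

$$y''+\frac{2r''}{r}\,y=2-Rr^2 . \tag{2.7}$$

We may thus prescribe $r(u)$ and $R(u)$, and obtain the redshift function from (2.7). Equations (2.5) then define a conserved matter tensor that solves (2.1) exactly.

On an interval where $R\equiv R_0$, define

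$$q=yr'^2-rr'y'+r^2-\tfrac14R_0r^4 .$$

Equations (2.2), (2.5) and (2.7) give

$$\rho=F_0\Big(\frac q{r^4}-\frac{2Ar''}{r}\Big),\qquad p_r=-\frac{F_0q}{r^4},\qquad p_t=F_0\Big(\frac q{r^4}-\frac{Ar''}{r}\Big), \tag{2.8}$$

$$q'=r''(4r'y-ry'). \tag{2.9}$$

If also $r'=1$, then $q$ is constant and

$$A=1-\frac{2M}{r}+\frac{q}{r^2}-\frac{R_0r^2}{12}. \tag{2.10}$$

For $q>0$ this is the Reissner–Nordström solution with cosmological constant $R_0/4$, and the source is a Maxwell field.

The ANEC and the averaged weak energy condition (AWEC) require

$$\int T_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu\,d\tau\ge0$$

along inextendible null and timelike geodesics respectively, where $\tau$ is affine. The value $+\infty$ is allowed. The averaged strong energy condition (ASEC) is the timelike statement for $T_{\mu\nu}-\frac12Tg_{\mu\nu}$.

## 3 Wormhole solutions in f(R) models

**Theorem 1.** *Let $f$ be smooth near a ghost-free vacuum $R_0$ with $f_{RR}(R_0)\ne0$. Let $r_0>0$ satisfy $R_0r_0^2<2$. For every sufficiently small $\varepsilon>0$ there is a smooth solution (2.3), even in $u\in\mathbb R$, with the following properties.*

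1. *It has a single throat, of radius $r_0$, which satisfies the flare-out condition. Outside a central layer of proper thickness $O(\varepsilon)$ it is exactly (2.10) with $q>0$. There is no horizon, except for one cosmological horizon on each side when $R_0>0$.*
2. *Everywhere $R=R_0+O(\varepsilon^3)$. In particular $f_R>0$, and $f_{RR}$ has the sign of $f_{RR}(R_0)$.*
3. *Everywhere $\rho>0$, $\rho+p_t>0$ and $\rho+p_r\ge-C\varepsilon\rho$. The null, weak, strong and dominant energy conditions hold in a neighbourhood of the throat and everywhere outside the layer.*
4. *The ANEC holds on every null geodesic, and the AWEC and ASEC hold on every timelike geodesic. The integrals are strictly positive for geodesics that cross the throat.*

Here and below, $C$ and the implied constants do not depend on $\varepsilon$. We prove parts 1–3 now and part 4 in Section 4.

### 3.1 The shape and redshift functions

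Take $r_0$ as the unit of length and put

$$\omega=1-\tfrac12R_0>0,\qquad \rho_0=F_0\big(1-\tfrac14R_0\big)>0 .$$

Fix three smooth even functions of $x\in\mathbb R$:

- $\sigma$ vanishes on an interval around $0$, is non-decreasing for $x\geq0$, and equals $1$ for $|x|\ge1$.
- $\chi$ is supported in that interval and has $\chi_{xx}(0)<0$.
- $m$ is convex, with $m(0)=0$, $m_{xx}(0)>0$, and $m_x=1$ for $x\ge1$.

Let $\beta=1+\sqrt3$ and $\psi=\beta(\sigma-1)+\chi$. Any $\beta>1$ would do for Theorem 1; this value is optimal for Section 4.3. With $\ell=\varepsilon^7$ and $x=u/\ell$, we prescribe

$$r=1+\varepsilon^3\sigma(x)+\varepsilon^7m(x),\qquad F=F_0\big[1+\varepsilon^3\psi(x)\big]. \tag{3.1}$$

The *layer* is the region $|u|\le\ell$. Since $f_{RR}(R_0)\ne0$, the equation $f_R(R)=F$ defines a smooth function $R(u)=R_0+O(\varepsilon^3)$, equal to $R_0$ outside the layer. We have $r''(0)>0$, $r'>0$ for $u>0$, and $r'=1$ for $u\ge\ell$.

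Let $y$ be the solution of (2.7) with

$$y(0)=\varepsilon^{12},\qquad y'(0)=0 . \tag{3.2}$$

It is smooth and even on the whole line. By (2.7), the resulting metric has scalar curvature $R(u)$, which proves part 2.

The function $Y=\varepsilon^{-12}y$ satisfies

$$Y_{xx}=\varepsilon^2(2-Rr^2)-\frac{2r_{xx}}{r}\,Y,\qquad Y(0)=1,\quad Y_x(0)=0 .$$

On $|x|\le1$ we have $r_{xx}=O(\varepsilon^3)$, so $Y$ is bounded by Gronwall's inequality. Hence $Y_{xx}=2\omega\varepsilon^2+O(\varepsilon^3)$. Integrating twice, we obtain in the layer

$$Y=1+\omega\varepsilon^2x^2+O(\varepsilon^3),\qquad A=\varepsilon^{12}\big[1+\omega\varepsilon^2x^2+O(\varepsilon^3)\big], \tag{3.3}$$

where the error estimates also hold for two $x$-derivatives. Thus $A>0$ in the layer, whose proper thickness is $\int du/\sqrt A=2\varepsilon+O(\varepsilon^3)$.

At $u=\ell$ we have $y=O(\varepsilon^{12})$ and $y'=2\omega\varepsilon^7+O(\varepsilon^8)$, both positive. The exterior is therefore (2.10) with

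$$q=1-\tfrac14R_0+O(\varepsilon^3)>0 .$$

In the exterior $y''=2-R_0r^2$. If $R_0\le0$, then $y$ increases for all $u\geq\ell$ and there is no horizon. If $R_0>0$, then $y''$ starts positive and changes sign once, so $y$ has exactly one zero, which is simple. This zero is the cosmological horizon. We continue (2.10) across it in the usual way, and fill any further static patch with another copy of the wormhole. This proves part 1.

### 3.2 The pointwise energy conditions

In the layer, (3.1) and (3.3) give

$$A=O(\varepsilon^{12}),\quad A'=O(\varepsilon^7),\quad A''=2\omega+O(\varepsilon),$$

$$r',\,F'=O(\varepsilon^{-4}),\qquad r'',\,F''=O(\varepsilon^{-11}).$$

Hence $Ar''$ and $AF''$ are $O(\varepsilon)$, and all the terms of (2.4) and (2.5) that contain two first derivatives are $O(\varepsilon^3)$. It follows that $R^t{}_t$ and $R^u{}_u$ equal $-\omega+O(\varepsilon)$, and that $R^\theta{}_\theta=1+O(\varepsilon)$. Using $f=\frac12F_0R_0+O(\varepsilon^3)$, we find

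$$\rho=\rho_0+O(\varepsilon),\qquad p_r=-\rho_0+O(\varepsilon),\qquad p_t=\rho_0+O(\varepsilon). \tag{3.4}$$

This gives the three inequalities of part 3 in the layer. Outside the layer the source is a Maxwell field, which obeys these inequalities and all four energy conditions.

To treat the throat we need the next order. From (2.6),

$$N=-F_0\varepsilon^{-11}(\psi+2\sigma)_{xx}+O(\varepsilon^{-8}),\qquad T=3F_0\varepsilon\,\psi_{xx}+O(\varepsilon^3). \tag{3.5}$$

Since $2(\rho-p_t)=\rho+p_r-T$, at $u=0$ we have

$$\rho+p_r=-F_0\varepsilon\chi_{xx}(0)+O(\varepsilon^3)>0,\qquad \rho-p_t=-2F_0\varepsilon\chi_{xx}(0)+O(\varepsilon^3)>0 .$$

By (3.4), the combinations $\rho-p_r$, $\rho+p_t$ and $\rho+p_r+2p_t$ are also positive. All four energy conditions thus hold strictly at the throat, and so near it. This proves part 3.

The matter is a source-free Maxwell field threading the throat, plus stresses of order $\varepsilon$ confined to the layer.

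### 3.3 A vacuum exterior

The Maxwell field need not extend to infinity.

**Proposition 2.** *There is an absolute constant $c_*>0$ with the following property. If $|R_0|r_0^2<c_*$, the wormhole can be modified in a thin smooth shell near $r=4r_0$ on each side so that $T_{\mu\nu}=0$ beyond the shell. The shell has $R=R_0$, obeys all four energy conditions, and creates no additional horizon.*

*Proof.* Let $r(u_1)=4$, and let $h\ge0$ be smooth, supported in $(0,1)$ and of unit integral. For $u\ge u_1$ keep $R=R_0$, prescribe

$$r''=-\frac{k}{\Delta}\,h\Big(\frac{u-u_1}{\Delta}\Big),\qquad 0\le k\le\tfrac16,$$

and continue to solve (2.7). Across the shell $c=r'$ decreases from $1$ to $1-k$.

As $\varepsilon$ and $R_0$ tend to zero, the incoming data approach those of $y=(r-1)^2$. If $\Delta\to0$ as well, (2.7) gives, uniformly in $k$ and across the shell,

$$r=4+o(1),\qquad y=9+o(1),\qquad y'=6+\tfrac92(1-c)+o(1).$$

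Therefore

$$q=27c^2-42c+16+o(1),\qquad 4r'y-ry'=54c-42+o(1).$$

The second quantity is positive because $c\ge5/6$. By (2.9), $q$ is then non-increasing.

The final value of $q$ depends continuously on $k$. It is close to $1$ for $k=0$ and close to $-1/4$ for $k=1/6$, so it vanishes for some $k$. For that $k$ we have $q\ge0$ and $r''\le0$ throughout the shell, and (2.8) gives all four energy conditions. Beyond the shell $q=r''=0$, so $T_{\mu\nu}=0$. Since $y$ and $y'$ are positive at the outer edge, the horizon argument of Section 3.1 applies again. ∎

The exterior is now Schwarzschild or Schwarzschild–(anti-)de Sitter. Part 4 of Theorem 1 remains true, because its proof uses only the energy conditions outside the layer.

### 3.4 The four viable models

With the signs of the original papers, each of the models considered in [10] has the form

$$f=R-\lambda R_*\,g(z),\qquad z=R/R_* ,$$

where $R_*>0$ and $g$ is bounded and increasing for $z>0$. The vacua are the zeros of

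$$D(z)=\frac{Rf_R-2f}{R_*}=-z+\lambda(2g-zg_z).$$

Note that $D_z=Rf_{RR}-f_R$ and $D_{zz}=-\lambda zg_{zzz}$.

Suppose that $D(z_1)>0$ for some $z_1>0$, and that $g_{zz}<0<g_{zzz}$ for $z\ge z_1$. Then $D$ is strictly concave there and tends to $-\infty$. It has one zero beyond $z_1$, at which $D_z<0$. This zero is a de Sitter vacuum with

$$0<R_0f_{RR}(R_0)<f_R(R_0). \tag{3.6}$$

Theorem 1 then applies, with $f_R>0$ and $f_{RR}>0$ everywhere. It remains to find $z_1$ in each model.

**Case I: The exponential model** [18]. Here $g=1-e^{-z}$. For $0<\lambda<1$, the value $R_0=0$ is a vacuum with $F_0=1-\lambda>0$ and $f_{RR}>0$. We obtain asymptotically flat wormholes of any radius, in particular for the value $\lambda=0.955$ used in [10]. For $\lambda>1$ we have $D(0)=0$ and $D_z(0)>0$, so any small $z_1$ gives (3.6).

**Case II: The Tsujikawa model** [19]. Here $g=\tanh z$. For $z\ge1$ we have $g_{zz}<0$ and $g_{zzz}=2\,\mathrm{sech}^2z\,(3\tanh^2z-1)>0$. At $z_1=1$ we have $2g-zg_z>1.103$. Thus (3.6) holds for all $\lambda\ge0.907$, including the value $0.95$ used in [10].

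**Case III: The Starobinsky model** [20]. Here $g=1-(1+z^2)^{-n}$, and

$$g_{zz}=\frac{2n\,[1-(2n+1)z^2]}{(1+z^2)^{n+2}},\qquad g_{zzz}=\frac{4n(n+1)z\,[(2n+1)z^2-3]}{(1+z^2)^{n+3}} .$$

The sign conditions hold for $z^2>3/(2n+1)$. For $n=2$ and $z_1=5/4$ we have $2g-zg_z>1.323$. Thus (3.6) holds for all $\lambda\ge0.945$, including the value $0.955$ used in [10].

**Case IV: The Hu–Sawicki model** [21]. Here $g=z^{2n}/(1+z^{2n})$. For $n=1$ this coincides with Case III at $n=1$. At $z_1=\sqrt3$ we have $2g-zg_z=9/8$. Thus (3.6) holds for all $\lambda>8\sqrt3/9$, including the value $2$ used in [10].

In Cases III and IV, for any $n>0$, the sign conditions hold at large $z$ and $2g-zg_z\to2$. Hence (3.6) holds whenever $\lambda$ is large enough. Theorem 1 also applies to $f=R+\alpha R^2$, with $R_0=0$ and any $\alpha\neq0$.

## 4 Particle trajectories and the averaged energy conditions

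### 4.1 The effective potential

Consider a geodesic with energy $E$ and angular momentum $L$. Put $\mu=0$ if it is null, and $\mu=1$ if it is timelike and parametrized by proper time. Then

$$\dot u^2=E^2-V,\qquad V=A\Big(\mu+\frac{L^2}{r^2}\Big). \tag{4.1}$$

In the static region, the integrands of the averaged conditions are

$$\mathcal E=N\dot u^2+W,\qquad W=\mu\Big(\rho+\frac{\theta T}{2}\Big)+(\rho+p_t)\frac{L^2}{r^2}, \tag{4.2}$$

where $\theta=0$ for the ANEC and AWEC, and $\theta=1$ for the ASEC.

Let $J=\mu+L^2$. For small $\varepsilon$, equations (3.3)–(3.5) give throughout the layer

$$V\le2\varepsilon^{12}J,\qquad W\ge\tfrac12\rho_0J,\qquad 2\varepsilon^{12}J\,|N|\le\tfrac14\rho_0J . \tag{4.3}$$

How small $\varepsilon$ must be does not depend on $E$, $L$ or $\mu$.

### 4.2 The averaged integrals

We begin with a radial light ray with $E=1$. Outside the layer $N=0$, and $F'$ vanishes at $u=\pm\ell$. Integrating (2.6) by parts gives

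$$I\equiv\int_{-\ell}^{\ell}N\,du=-\frac{4F_0}{r(\ell)}+2\int_{-\ell}^{\ell}\Big(\frac{F'r'}{r}-\frac{Fr'^2}{r^2}\Big)du. \tag{4.4}$$

In general relativity only the two negative terms are present. We now insert (3.1). Since $\chi$ is supported where $\sigma$ vanishes, $\psi_x\sigma_x=\beta\sigma_x^2$, and

$$I=\frac{2(\beta-1)F_0}{\varepsilon}\int_{-1}^1\sigma_x^2\,dx+O(1). \tag{4.5}$$

Thus $I>0$ for small $\varepsilon$.

Now take an arbitrary causal geodesic. Outside the layer $\mathcal E\ge0$, by the pointwise energy conditions. Inside the layer there are two possibilities.

*Low energy, $E^2\le2\varepsilon^{12}J$.* Here $J>0$, since a radial light ray has $E\ne0$. Using $\dot u^2\le E^2$ and (4.3),

$$\mathcal E\ge W-2\varepsilon^{12}J|N|\ge\tfrac14\rho_0J>0$$

at every point of the layer that the geodesic visits.

*High energy, $E^2>2\varepsilon^{12}J$.* Here $|\dot u|$ is bounded away from zero in the layer, so each visit is a full crossing. By (4.1),

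$$0\le|\dot u|\,(|E|-|\dot u|)\le E^2-\dot u^2=V .$$

Combining this with (4.3),

$$\mathcal E=N|E||\dot u|-N|\dot u|\,(|E|-|\dot u|)+W\ \ge\ N|E||\dot u|+\big(W-|N|V\big)\ \ge\ N|E||\dot u| .$$

Each crossing therefore contributes

$$\int\mathcal E\,d\tau\ \ge\ |E|\,I>0. \tag{4.6}$$

If there are infinitely many crossings, partial crossings contribute a bounded amount and the integral diverges to $+\infty$. In all cases the integral exists in $[0,+\infty]$, and it is positive if the geodesic crosses the throat. This completes the proof of Theorem 1. ∎

The radial rays are complete, because $u$ is affine and takes all real values. For $R_0\le0$ every causal geodesic is complete, because $A$ and $r$ are bounded away from zero and so $\dot t$, $\dot u$ and the angular velocity are bounded.

There is no conflict with topological censorship. Along a radial ray,

$$\int R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu du=-2\int (r'/r)^2du<0 ,$$

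as it must be. Theorem 1 shows that in $f(R)$ gravity the ANEC for matter does not control the sign of this integral.

### 4.3 A sharp bound on the positive null energy

For any null geodesic, let $N=T_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu$. Let $N_\pm\ge0$ be its positive and negative parts, and put $I_\pm=\int N_\pm\,d\tau$. In this subsection primes denote $d/d\tau$. We set

$$\nu=2-\sqrt3,\qquad s=1-\nu=\sqrt3-1 .$$

**Theorem 3.** *Let $\gamma$ be a null geodesic in a smooth solution of (2.1), along which $0<F_1\le F\le F_2<\infty$.*

*(a) If $\gamma$ is complete and has no conjugate points, then*

$$I_+\le\big(F_2/F_1\big)^{2-\sqrt3}\,I_- . \tag{4.7}$$

*No symmetry is assumed.*

*(b) If $\gamma$ is a radial ray of (2.3) with $r\to\infty$ at both ends, then $I_->0$, and (4.7) holds strictly whenever $I_-$ is finite.*

*(c) The exponent $2-\sqrt3$ cannot be lowered, even among the wormholes of Theorem 1.*

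*Proof.* (a) We use the index-form method, as in [22]. In the absence of conjugate points the null index form is non-negative [23, Ch. 10]. Summing it over two parallel transverse directions gives

$$\int R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu\,\zeta^2\,d\tau\le2\int\zeta'^2\,d\tau$$

for every smooth compactly supported $\zeta$. By (2.1), $FR_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu=N+F''$. Put $\zeta=F^{s/2}\eta$ and integrate the $F''$ term by parts:

$$\int F^{-\nu}N\eta^2\,d\tau\le\int\Big[\Big(\frac{s^2}{2}+s-1\Big)F^{s-2}F'^2\eta^2+(s+1)F^{s-1}F'(\eta^2)'+2F^s\eta'^2\Big]d\tau .$$

The first coefficient vanishes for $s=\sqrt3-1$. After one more integration by parts the right-hand side is

$$\int F^s\Big[2\eta'^2-\frac{s+1}{s}(\eta^2)''\Big]d\tau .$$

Take $\eta(\tau)=\eta_1(\tau/j)$, where $0\le\eta_1\le1$ is a smooth cutoff equal to $1$ near the origin. Since $F$ is bounded, the right-hand side is $O(1/j)$.

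We may assume that $I_-<\infty$. Letting $j\to\infty$ and using Fatou's lemma, we obtain

$$\int F^{-\nu}N_+\,d\tau\le\int F^{-\nu}N_-\,d\tau .$$

This implies (4.7).

(b) Take $\tau=u$, and put $P=(\ln Fr^2)'$ and $X=F'/F$. Equation (2.6) reads

$$N/F=-P'-\tfrac12P^2+PX-\tfrac32X^2 .$$

Multiplying by $F^s$ and completing the square gives

$$F^{-\nu}N=-(F^sP)'-\tfrac12F^s\big(P-\sqrt3X\big)^2 . \tag{4.8}$$

Since $Fr^2\to\infty$ at both ends, there are points arbitrarily far to the right with $P>0$, and arbitrarily far to the left with $P<0$. Integrating (4.8) between such points and passing to the limit,

$$\int F^{-\nu}N_+\,du+\frac12\int F^s\big(P-\sqrt3X\big)^2du\le\int F^{-\nu}N_-\,du .$$

The middle term is positive, because $P-\sqrt3X=(\ln r^2F^{-s})'$ and $r^2F^{-s}$ is unbounded. Both claims follow.

(c) For the wormholes (3.1), let $F_1$ and $F_2$ be the extreme values of $F$. Then

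$$\ln(F_2/F_1)=\varepsilon^3(\max\psi-\min\psi)+O(\varepsilon^6).$$

By (3.5),

$$I_-=F_0\varepsilon^{-4}\int\big[(\psi+2\sigma)_{xx}\big]_+dx+O(\varepsilon^{-1}).$$

Since $I_+-I_-=I$, equation (4.5) gives

$$\lim_{\varepsilon\to0}\frac{\ln(I_+/I_-)}{\ln(F_2/F_1)}=\frac{2(\beta-1)\int\sigma_x^2\,dx}{(\max\psi-\min\psi)\int[(\psi+2\sigma)_{xx}]_+\,dx}.$$

Choose $\sigma_x$ on $(0,1)$ to rise monotonically to a plateau and then fall monotonically, with the plateau filling almost all of the interval. Its height then tends to $1$. Let $\chi\to0$ in $C^2$. In this limit

$$\int\sigma_x^2\,dx\to2,\qquad \max\psi-\min\psi\to\beta,\qquad \int[(\psi+2\sigma)_{xx}]_+\,dx\to2(\beta+2).$$

The quotient therefore tends to

$$\frac{2(\beta-1)}{\beta(\beta+2)}=2-\sqrt3 .$$

Hence (4.7) fails with any smaller exponent. ∎

Part (b) contains two known obstructions. The statement $I_->0$ is the pointwise no-go theorem of [11], so the word "averaged" cannot be dropped from Theorem 1. For constant $F$ it gives $I_+<I_-$, the ANEC violation familiar from general relativity, so Theorem 1 is false for linear $f$.

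## 5 Conclusions

We have constructed static wormholes in ghost-free $f(R)$ gravity whose matter obeys the averaged energy conditions on every causal geodesic, and all four pointwise conditions around the throat. The redshift function is central to the construction. A fractional variation of $f_R$ of order $\varepsilon^3$, placed where $e^{\varphi}\simeq\varepsilon^6$, contributes a positive term of order $1/\varepsilon$ to the radial ANEC integral. The negative cost of opening the two mouths remains of order one.

For the models and parameter values of [10], the results are as follows.

- **Case I.** The exponential model has asymptotically flat wormholes of every throat radius.
- **Cases II–IV.** The Tsujikawa, Starobinsky and Hu–Sawicki models have asymptotically de Sitter wormholes of every radius with $R_0r_0^2<2$.

In each case $f_R>0$ and $f_{RR}>0$ hold throughout the spacetime. When the throat is small compared with the de Sitter radius, the matter can be confined to a bounded region. Theorem 3 shows that some local NEC violation must remain, and it bounds the surplus of positive null energy with the optimal exponent.

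The results have three limitations. First, as in [10], the matter is specified by its stress tensor, and we do not derive it from a Lagrangian or a quantum state. Second, we treat $f(R)$ gravity as an exact theory and do not study the dynamical stability of the wormholes. Third, the NEC violation is small as measured by static observers. Observers who fall freely from far away cross the layer with a large boost, and they measure large stresses and tidal forces.
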